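\documentclass[preprint,prb,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Non-Dissipative Force on a Vortex in a Crystalline Superconductor:
Berry's Phase, Zero Modes and the Reversal of the Magnus Force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Galilean invariant superconductor at $T=0$, the Magnus force on a vortex is
fixed by the electron density. In a crystal the Berry phase per unit cell is
$\pi(n-2p)$, where $n$ is the number of electrons per cell and $p$ is an integer
that has so far been obtained numerically or in limiting cases. We determine $p$
from the Bogoliubov equation for an arbitrary single band with finite-range
hopping. The gap function is prescribed. It is linear, with any slope, in a
sufficiently wide core, and it need not be axially symmetric outside the core.
We prove that the minigap closes at exactly one chemical potential, and that
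$p=0$ below this threshold and $p=1$ above it. The Magnus force therefore
reverses exactly once as the band is filled, whatever the shape of the Fermi
surface. The proof treats a zero mode as a generalized analytic function on the
Brillouin zone and shows that it has no nodes. The threshold is a monotone
functional of the dispersion. It tends to the band center at strong coupling
and, for square or hexagonal symmetry, to the energy at which the Fermi surface
turns from electron-like to hole-like at weak coupling. For the $t$--$t'$ square
lattice we prove that at every coupling there is an interval of chemical
potentials in which the Magnus force and the normal-state Hall number have
opposite signs.
\end{abstract}

\maketitle

\section{Introduction}

A vortex that moves through a type-II superconductor is pushed sideways, and
this non-dissipative force ${\bf F}_{nd}$ controls the Hall angle in flux flow.
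In the model of Bardeen and Stephen \cite{bs} it is the Lorentz force of the
transport current alone. Nozi\`eres and Vinen \cite{nv} added a Magnus force
proportional to the vortex velocity. Ao and Thouless \cite{ath} traced the
Magnus force to a Berry phase \cite{ber} of the ground state, of the kind found
for neutral superfluids by Haldane and Wu \cite{hw}. Gaitan \cite{gai} then
obtained this phase from the solutions of the Bogoliubov equation, with the
result
\begin{equation}
{\bf F}_{nd}=\frac{\rho_s h\omega}{2}\,({\bf v}_s-\dot{\bf X})\times\hat{\bf z}.
\label{gaitan}
\end{equation}
Here $\rho_s$ is the electron density, ${\bf v}_s$ the applied superflow,
${\bf X}$ the vortex position and $\omega$ the winding number. His calculation
concerns an axially symmetric vortex in a clean system with parabolic dispersion
at $T=0$, and it regulates the Fermi sea by a normal ordering prescription.
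Thouless, Ao and Niu \cite{tan} later derived the velocity-dependent force from
translation invariance alone, and Ref.~\cite{gwt} extended their argument to
superconductors. Relaxation of the core states reduces the force
\cite{kk,vol,sto}. We shall be concerned with the strictly adiabatic limit, in
which that mechanism is absent.

In a crystal, Eq.~(\ref{gaitan}) can fail even in this limit. The Berry phase for
carrying a vortex with $\omega=-1$ around one unit cell has the form
\begin{equation}
\Phi=\pi(n-2p),\qquad p\in\mathbb Z ,
\label{luttinger}
\end{equation}
where $n$ is the number of electrons per cell. This was shown by Huber and
Lindner \cite{hl} for bosons and by Berg, Huber and Lindner (BHL) \cite{bhl} for
superconductors. Since $0<n<2$ in a single band, the integer $p$ decides even
the sign of the force. The argument for Eq.~(\ref{luttinger}) does not fix it,
and Sonin \cite{son} has stressed that such a constant requires a dynamical
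calculation.

The closest earlier work is that of BHL. They computed $p$ numerically for the
attractive $t$--$t'$ Hubbard model in the Hartree--Fock approximation. They found
a single jump, and a range of densities in which the Hall response has the
opposite sign to that of the normal state. They also located the jump by
asymptotic arguments at strong coupling and at weak coupling. The weak-coupling
argument uses a linear gap function and requires fourfold symmetry. In that limit
quasiclassical kinetic theory also relates the force to the electron and hole
volumes of a closed Fermi surface \cite{kl}. To our knowledge, $p$ has not been
determined analytically between these limits, and no argument has excluded
repeated jumps or other values of $p$.

In this paper we determine $p$ for every single band with finite-range hopping.
As in Ref.~\cite{gai}, the gap function is prescribed. We take it to be linear in
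a sufficiently wide core, with a slope $g$ that is arbitrary and measures the
coupling. The result is that there is one threshold $\mu_d$ for the chemical
potential $\mu$, with
\[
\Phi=\pi n\quad(\mu<\mu_d),\qquad \Phi=\pi(n-2)\quad(\mu>\mu_d).
\]
Thus the Magnus term of Eq.~(\ref{gaitan}) is exact below the threshold. Above
it, the same term holds with the density of holes and the opposite sign. No
point-group symmetry is assumed, and the Fermi surface may have many pockets or
open orbits.

In Section~\ref{sec2} we define the Berry curvature without a cutoff and show
that $\Phi-\pi n$ can change only when the minigap closes. Section~\ref{sec3}
contains the central step, which is to find all zero modes of a linear core. In
Section~\ref{sec4} we obtain the force, locate the threshold and prove the sign
anomaly. Section~\ref{sec5} discusses the scope of the results.
Appendix~\ref{appA} compares the linear core with a vortex whose gap saturates,
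and Appendix~\ref{appB} treats the limits of strong and weak coupling.

\section{Berry's Phase and the Electron Density}
\label{sec2}

The model is set up in Section~\ref{sec2a}. In Section~\ref{sec2b} we show that
its Berry curvature is an absolutely convergent trace, and in Section~\ref{sec2c}
we relate that trace to the density. Nothing in this Section depends on the shape
of the core.

\subsection{The Model}
\label{sec2a}

Let $\Lambda$ be a Bravais lattice in the plane. We set $\hbar$ and the area of
the unit cell equal to one. The hopping amplitudes $t_{\bf r}=t_{-\bf r}$ are
real and vanish for $|{\bf r}|>\ell$. The band
$\varepsilon({\bf k})=\sum_{\bf r}t_{\bf r}e^{-i{\bf k}\cdot{\bf r}}$ has center
$\bar\varepsilon=t_{\bf 0}$, and we write
\[
m=\varepsilon-\mu,\qquad w=\sum_{{\bf r}\neq0}|t_{\bf r}|,\qquad
v=\sum_{\bf r}|{\bf r}|\,|t_{\bf r}|>0 .
\]
With gap function $\Delta=d_1-id_2$, the Bogoliubov Hamiltonian for a vortex at
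${\bf X}=(X_1,X_2)$ is
\begin{equation}
H({\bf X})=m\,\sigma_3+{\bf d}({\bf r}-{\bf X})\cdot\boldsymbol\sigma ,
\qquad \boldsymbol\sigma=(\sigma_1,\sigma_2).
\label{bog}
\end{equation}
It acts on Nambu spinors on $\Lambda$. Translating ${\bf X}$ by a lattice vector
gives a unitarily equivalent operator.

We call the profile ${\bf d}$ \emph{admissible} if it is smooth with bounded
derivatives and, for some $\Delta_\infty\ge0$,
\begin{equation}
{\bf d}-\Delta_\infty\hat{\bf r}=O(r^{-1}),\qquad
\nabla({\bf d}-\Delta_\infty\hat{\bf r})=O(r^{-2}) .
\label{far}
\end{equation}
This is a vortex with $\omega=-1$. Complex conjugation gives $\omega=+1$ and
reverses the force. The density far from the vortex is the Brillouin zone average
\begin{equation}
n=1-\left\langle \frac{m}{\sqrt{m^2+\Delta_\infty^2}}\right\rangle .
\label{dens}
\end{equation}
The essential spectrum of $H$ avoids $(-\Delta_\infty,\Delta_\infty)$. For
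$\Delta_\infty>0$, therefore, $H$ is invertible unless it has a normalizable zero
mode.

Three elementary facts will be needed.

(i) Let ${\cal T}$ be $i\sigma_2$ times complex conjugation in the site basis.
Then ${\cal T}^2=-1$, and ${\cal T}$ anticommutes with each $\sigma_j$ and with
$H$. By Kramers' argument, the space of zero modes has even dimension.

(ii) We have ${\rm Re}\,\langle\sigma_3u,Hu\rangle=\langle u,mu\rangle$. Hence $H$
is invertible when $\mu$ lies outside the band.

(iii) If $|{\bf d}({\bf r})-{\bf d}({\bf r}')|\le g|{\bf r}-{\bf r}'|$, then
\begin{equation}
H^2=m^2+|{\bf d}|^2+\sum_{j=1,2}\sigma_3\sigma_j[m,d_j]\ \ge\ |{\bf d}|^2-gv ,
\label{square}
\end{equation}
because the last sum has matrix elements bounded by
$g|{\bf r}-{\bf r}'||t_{{\bf r}-{\bf r}'}|$. The same bound holds for $H$
restricted to any set of sites.

\subsection{The Berry Curvature}
\label{sec2b}

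Suppose that $H({\bf X})$ is invertible for all ${\bf X}$. The ground state fills
the negative energy levels. Let $P$ project onto these levels, and write
$\partial_j=\partial/\partial X_j$. The Berry curvature of the ground state and
its flux through a cell are
\begin{equation}
\Omega=i\,{\rm Tr}\,P[\partial_1P,\partial_2P],\qquad
\Phi=\int_{\rm cell}\Omega\,d^2X .
\end{equation}
To first order in the velocity, the adiabatic force is
$\Omega\,\dot{\bf X}\times\hat{\bf z}$. By the Magnus force we mean its average
over vortex positions, $\Phi\,\dot{\bf X}\times\hat{\bf z}$.

The trace needs justification, since the gap phase decays slowly. Write
$A\in{\cal O}_q$ if, for some positive $C$ and $c$,
\[
|\langle{\bf r}|A|{\bf r}'\rangle|\le
C\,(1+|{\bf r}-{\bf X}|)^{-q}\,e^{-c|{\bf r}-{\bf r}'|}.
\]
The index $q$ adds under multiplication, and operators in ${\cal O}_3$ are trace
class.

Take a contour enclosing the negative spectrum. On it, $G=(z-H)^{-1}$ lies in
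${\cal O}_0$. This is the Combes--Thomas estimate \cite{ct}: for finite-range
hopping, the resolvent decays exponentially, at a rate that depends only on the
hopping and on the distance from $z$ to the spectrum. We have
$P=\oint G\,dz/2\pi i$ and $\partial P=\oint G(\partial H)G\,dz/2\pi i$.

Let $\varphi$ be the polar angle of ${\bf r}-{\bf X}$. Let $a_j$ be multiplication
by $\partial_j\varphi$, set to zero for $|{\bf r}-{\bf X}|<1$. Then
$a_j\in{\cal O}_1$, and $[a_j,A]\in{\cal O}_2$ whenever $A\in{\cal O}_0$. By
Eq.~(\ref{far}), $\partial_jH=a_j(d_1\sigma_2-d_2\sigma_1)+{\cal O}_2$. Hence
\begin{equation}
\partial_jP=a_jK+{\cal O}_2,\qquad
K=\oint\frac{dz}{2\pi i}\,G\,(d_1\sigma_2-d_2\sigma_1)\,G\in{\cal O}_0 .
\label{dP}
\end{equation}
The leading terms of the commutator cancel:
\[
[a_1K,a_2K]=a_1[K,a_2]K-a_2[K,a_1]K\in{\cal O}_3 .
\]
Thus $P[\partial_1P,\partial_2P]$ is trace class, and no normal ordering is
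required.

\subsection{The Sum Rule}
\label{sec2c}

The next statement is an infinite-volume form of Eq.~(\ref{luttinger}). Its proof
uses the familiar reduction of a local trace to a boundary term (see, e.g.,
Ref.~\cite{kit}).

\medskip\noindent{\bf Sum Rule:}
\emph{Let $(\mu,{\bf d})$ move along a straight segment of chemical potentials and
admissible profiles. If $H({\bf X})$ is invertible for all ${\bf X}$ throughout,
then $\Phi-\pi n$ is constant along the segment.}

\medskip\noindent{\bf Proof:}
Let $s\in[0,1]$ parametrize the segment. By compactness and periodicity the gap
is uniform in $s$ and ${\bf X}$, and $\partial_sP\in{\cal O}_0$. For
$a,b\in\{s,1,2\}$ define
\[
B_{ab}=i\,{\rm tr}\,\langle{\bf 0}|P[\partial_aP,\partial_bP]|{\bf 0}\rangle ,
\]
where tr runs over Nambu indices. Translation covariance converts the sum over
sites into an integral over the plane, so that $\Phi=\int B_{12}\,d^2X$. Direct
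differentiation gives
\begin{equation}
\partial_sB_{12}=\partial_1B_{s2}-\partial_2B_{s1}
+i\,{\rm tr}\,\langle{\bf 0}|\Xi|{\bf 0}\rangle ,\qquad
\Xi=\sum_{abc}\epsilon_{abc}\,\partial_aP\,\partial_bP\,\partial_cP .
\label{bianchi}
\end{equation}
We integrate this over a block $D_L$ of $(2L+1)^2$ cells centered at the origin.

By covariance, the last term gives $i\int_{\rm cell}{\rm Tr}\,\chi\Xi\,d^2X$,
where $\chi$ projects onto a block of $(2L+1)^2$ sites. Put $\Theta=1-2P$. Each
derivative of $P$ anticommutes with $\Theta$, and so does $\Xi$. Hence
\[
2\,{\rm Tr}\,\chi\Xi={\rm Tr}\,(\chi-\Theta\chi\Theta)\Xi
={\rm Tr}\,\Theta[\Theta,\chi]\Xi .
\]
The commutator $[\Theta,\chi]$ decays exponentially away from the $O(L)$ sites on
the edge of the block, and $\Xi\in{\cal O}_2$. The contribution is therefore
$O(1/L)$.

The other two terms give $\oint_{\partial D_L}B_{sj}\,dX_j$. On this contour, let
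$\varphi$ be the polar angle of $-{\bf X}$, and let $H^\varphi$ be the uniform
Hamiltonian with ${\bf d}=\Delta_\infty(\cos\varphi,\sin\varphi)$. Its spectrum
lies in the essential spectrum of $H$, so it too is gapped. At site ${\bf r}$,
both $H-H^\varphi$ and its $s$-derivative are $O((1+r)/L)$.

By the resolvent identity, we may thus replace $P$, $\partial_sP$ and $K$ by
$P^\varphi$, $\partial_sP^\varphi$ and $\partial_\varphi P^\varphi$ in the matrix
element at the origin, with error $O(1/L)$. In momentum space
$P^\varphi=(1-\sum_{j=1}^3e_j\sigma_j)/2$, where ${\bf e}$ is the unit vector along
$(\Delta_\infty\cos\varphi,\Delta_\infty\sin\varphi,m)$. Equations~(\ref{dP}) and
(\ref{dens}) then give
\[
B_{sj}=\tfrac12\,\partial_j\varphi\,
\langle{\bf e}\cdot(\partial_s{\bf e}\times\partial_\varphi{\bf e})\rangle+O(L^{-2})
=\tfrac12\,\partial_j\varphi\;\partial_sn+O(L^{-2}).
\]
Since $\varphi$ winds by $2\pi$,
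\[
\partial_s\int_{D_L}B_{12}\,d^2X=\pi\,\partial_sn+O(1/L),
\]
uniformly in $s$. Integrate over $s$ and let $L\to\infty$. \hfill$\square$

\medskip
When $\mu$ is outside the band, fact (ii) lets us scale ${\bf d}$ to zero without
closing the gap. At ${\bf d}=0$ we have $\Phi=0$, with $n=0$ or $n=2$. Thus, for
every admissible profile,
\begin{equation}
\Phi=\pi n\quad(\mu<\min\varepsilon),\qquad
\Phi=\pi(n-2)\quad(\mu>\max\varepsilon).
\label{ends}
\end{equation}
The minigap must therefore close somewhere inside the band. It remains to find
where, and how often.

\section{Zero Modes of a Linear Core}
\label{sec3}

In this Section the profile is ${\bf d}=g{\bf r}$ throughout the plane, with
$g>0$, and the Hamiltonian is denoted $H_{\rm lin}({\bf X})$. Its spectrum is
discrete. Section~\ref{sec3a} transfers the problem to the Brillouin zone,
Section~\ref{sec3b} shows that zero modes have no nodes there, and
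Section~\ref{sec3c} uses this to count them.

\subsection{Preliminaries}
\label{sec3a}

In momentum space ${\bf r}$ becomes $i\nabla_{\bf k}$. A linear core is then a
Dirac operator whose mass changes sign on the Fermi surface, as was used in
Refs.~\cite{hos,bhl}. Writing the Fourier transform of the spinor as
$e^{-i{\bf k}\cdot{\bf X}}(U,iW)$, we find
$H_{\rm lin}=m\sigma_3+ig\,\boldsymbol\sigma\cdot\nabla_{\bf k}$ acting on
$(U,iW)$. The vortex position appears only in the boundary condition
\begin{equation}
(U,W)({\bf k}+{\bf Q})=e^{i{\bf Q}\cdot{\bf X}}\,(U,W)({\bf k}),
\label{bloch}
\end{equation}
where ${\bf Q}$ is any reciprocal lattice vector.

Put $\zeta=k_1+ik_2$ and $M=m/2g$, and let $\partial$, $\bar\partial$ denote
derivatives with respect to $\zeta$, $\bar\zeta$. A zero mode is a smooth solution
of
\[
\bar\partial U=MW,\qquad \partial W=MU .
\]
Because $M$ is real, the antiunitary involution
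${\cal C}(U,W)=(\bar W,\bar U)$ anticommutes with the differential operator. It
sends ${\bf X}$ to $-{\bf X}$ in Eq.~(\ref{bloch}). To each zero mode we attach the
function $\psi=(U+\bar W)/2$, which satisfies
\begin{equation}
\bar\partial\psi=M\bar\psi .
\label{vekua}
\end{equation}

This is the equation of the generalized analytic functions of Bers and Vekua
\cite{vek}. It also describes Ising fermions near criticality, and we borrow from
that subject \cite{park} the real one-form
\begin{equation}
\eta={\rm Re}\,(\psi^2d\zeta),\qquad |\eta|=|\psi|^2 .
\label{eta}
\end{equation}
It is closed, because $d(\psi^2d\zeta)=4iM|\psi|^2\,dk_1\wedge dk_2$ is purely
imaginary.

\subsection{Absence of Nodes}
\label{sec3b}

\noindent{\bf Nodal Lemma:}
\emph{For any $\mu$ and ${\bf X}$, the function $\psi$ attached to a zero mode
either vanishes identically or vanishes nowhere.}

\medskip\noindent{\bf Proof:}
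Suppose $\psi(\zeta_0)\ne0$, and let $D$ be the disk of radius $2L$ about
$\zeta_0$. We first apply the similarity principle of Ref.~\cite{vek}. Set
$\alpha=M\bar\psi/\psi$ where $\psi\neq0$, set $\alpha=0$ elsewhere, and define
\[
\beta(\zeta)=\frac1\pi\int_D\frac{\alpha(\zeta')}{\zeta-\zeta'}\,d^2\zeta' .
\]
Then $\beta$ is continuous, $\bar\partial\beta=\alpha$ in $D$, and
$|\beta|\le4L\max|M|$. So $e^{-\beta}\psi$ is holomorphic in $D$. It follows that
the zeros of $\psi$ are isolated and have positive winding number. Since $\psi$ is
bounded on the plane, Jensen's formula also shows that it has only $O(L)$ zeros
within distance $L$ of $\zeta_0$.

Now suppose that $\psi$ has a zero. Surround it by a small circle on which
$\psi\ne0$ and has positive winding number. By Eq.~(\ref{bloch}),
\[
\psi({\bf k}+{\bf Q})=\tfrac12\left[e^{i{\bf Q}\cdot{\bf X}}U({\bf k})
+e^{-i{\bf Q}\cdot{\bf X}}\bar W({\bf k})\right].
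\]
Hence there is a $\vartheta>0$ such that $\psi$ also has a zero inside the circle
translated by ${\bf Q}$, whenever ${\bf Q}\cdot{\bf X}$ is within $\vartheta$ of a
multiple of $2\pi$.

Among the vectors with $|{\bf Q}|\le L/4$, a fixed fraction have their phases
$e^{i{\bf Q}\cdot{\bf X}}$ in a common arc of length $\vartheta$. Subtracting one of
these from the others gives at least ${\rm const}\times L^2$ suitable translations
of length at most $L/2$. For large $L$ this contradicts the bound $O(L)$.
\hfill$\square$

\subsection{Counting the Zero Modes}
\label{sec3c}

The following theorem has a counterpart for doubly periodic planar Ising models,
whose Kac--Ward determinant vanishes on the unit torus only at zero quasimomentum
and only at the critical temperature \cite{li,cdc}. That analogy suggested the
statement, but it is not used in the proof.

\medskip\noindent{\bf Zero Mode Theorem:}
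\emph{For every band and every $g>0$ there is a number $\mu_c$ such that
$H_{\rm lin}({\bf X})$ has a zero mode if and only if $\mu=\mu_c$ and
${\bf X}\in\Lambda$. The space $N$ of zero modes is then two-dimensional, and the
compressions of $\sigma_1,\sigma_2,\sigma_3$ to $N$ are linearly independent over
the reals. Under a change of the band,}
\begin{equation}
\delta\mu_c=\frac{\int J\,\delta\varepsilon\,d^2k}{\int J\,d^2k},
\label{vary}
\end{equation}
\emph{where $J({\bf k})$ is strictly positive on the whole Brillouin zone.}

\medskip\noindent{\bf Proof:}
For any $\mu$ and ${\bf X}$, let $N$ denote the space of zero modes.

\emph{Positions with $2{\bf X}\notin\Lambda$.} If $\psi\equiv0$, then $U=-\bar W$.
The two sides have different multipliers in Eq.~(\ref{bloch}) for some ${\bf Q}$,
so both vanish. By the Nodal Lemma, the real-linear map
$(U,W)\mapsto\psi(0)\in\mathbb C$ is therefore injective on $N$. Thus
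$\dim_{\mathbb C}N\le1$. This dimension is even by fact (i), so $N=0$.

\emph{Positions with $2{\bf X}\in\Lambda$.} Now ${\cal C}$ preserves
Eq.~(\ref{bloch}). So $N$ is the complexification of the real space of modes with
$(U,W)=(\psi,\bar\psi)$. Evaluation at a point is injective on this real space, and
hence $\dim_{\mathbb C}N$ is $0$ or $2$.

Suppose that it is $2$, and choose $\psi_1,\psi_2$ giving an orthonormal basis. No
nontrivial real combination of them vanishes anywhere. Therefore
\[
J={\rm Im}\,(\bar\psi_1\psi_2)
\]
never vanishes, and we order the basis so that $J>0$.

Perturb $m$ and eliminate the orthogonal complement of $N$. The resulting
$2\times2$ Schur complement is singular exactly when the perturbed operator has a
zero mode. It is Hermitian and anticommutes with ${\cal C}$. In our basis it is
therefore imaginary and antisymmetric, with a single entry $ib$, and $b$ is a
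smooth real function of the perturbation. To first order,
\[
i\,\delta b=\int\delta m\,(\bar\psi_1\psi_2-\psi_1\bar\psi_2)\,d^2k
=2i\int J\,\delta m\,d^2k .
\]
In particular $\partial b/\partial\mu\ne0$. By the implicit function theorem, each
nearby band has exactly one nearby $\mu$ with a zero mode at this ${\bf X}$, and
this value varies according to Eq.~(\ref{vary}).

\emph{Continuation to a flat band.} Keep ${\bf X}$ fixed and consider the bands
$s\varepsilon$ with $0\le s\le1$. The set of pairs $(s,\mu)$ with a zero mode is
closed, and it is bounded by fact (ii). We have just seen that it is a graph over
$s$ near each of its points. The number of such $\mu$ is therefore finite and
independent of $s$.

At $s=0$ the sites decouple, and the eigenvalues are
$\pm(\mu^2+g^2|{\bf r}-{\bf X}|^2)^{1/2}$. The number is thus one for
${\bf X}\in\Lambda$ and zero otherwise.

\emph{Linear independence.} Take ${\bf X}=0$ and $\mu=\mu_c$. In the basis above,
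$\sigma_3$ is imaginary and nonzero. The matrices of $\sigma_1$ and $\sigma_2$ are
real, since these operators commute with ${\cal C}$. They are traceless by fact
(i). Their quadratic forms satisfy $q_1+iq_2=2i\int\bar\psi^2\,d^2k$.

If $q_1$ and $q_2$ were linearly dependent, both would be multiples of one traceless
form, and they would have a common null vector $\psi\neq0$. Then $\int\psi^2d^2k=0$,
so the closed form (\ref{eta}) would have no periods. It would be the differential
of a periodic function. At a maximum of that function $\psi$ would vanish, contrary
to the Nodal Lemma. \hfill$\square$

\medskip
By continuity and periodicity, the minigap of the linear core,
\[
\gamma(\mu)=\min_{\bf X}\ {\rm dist}\,\big(0,\,{\rm spec}\,H_{\rm lin}({\bf X})\big),
\]
is strictly positive for every $\mu\neq\mu_c$. This includes the van Hove energies
and the ranges of $\mu$ with open Fermi surfaces.

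\section{The Magnus Force and Its Reversal}
\label{sec4}

We now combine the two preceding Sections. The force is obtained in
Section~\ref{sec4a}, the threshold is located in Section~\ref{sec4b}, and the sign
anomaly is derived in Section~\ref{sec4c}.

\subsection{The Force}
\label{sec4a}

Let ${\cal D}(g,R)$ be the set of admissible profiles with Lipschitz constant $g$
such that
\[
{\bf d}=g{\bf r}\quad(r\le R),\qquad
{\bf d}\cdot\hat{\bf r}\ge gR\quad(r\ge R).
\]
This set is convex and shrinks as $R$ grows. It contains every smooth, concave,
radial profile that is linear up to $R$ and saturates as in Eq.~(\ref{far}). It
also contains profiles with no symmetry.

\medskip\noindent{\bf Force Theorem:}
\emph{Fix the band and $g>0$.}

\emph{(a) There is an $R_0$ with the following property. For $R\geq R_0$ and
${\bf d}\in{\cal D}(g,R)$, the operator $H({\bf X})$ is invertible except at one
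chemical potential $\mu_d$ and one position ${\bf X}$ modulo $\Lambda$. That
position is a lattice site if ${\bf d}$ is odd. Moreover $\mu_d-\mu_c=O(e^{-cR})$
for some $c>0$, uniformly in ${\bf d}$, and}
\begin{equation}
\Phi=\begin{cases}\pi n, & \mu<\mu_d,\\ \pi(n-2), & \mu>\mu_d .\end{cases}
\label{main}
\end{equation}

\emph{(b) Let $R\ge2\ell$ and $gR^2\ge16v$, and put
$\kappa=\min(1/\ell,\,gR/16v)$. Let ${\bf d}$ be admissible and differ from a member
of ${\cal D}(g,R)$ by at most $\delta\le gR/8$ at every point. If}
\begin{equation}
\gamma(\mu)>\delta+4w\,e^{-\kappa R/2},
\label{crit}
\end{equation}
\emph{then $H({\bf X})$ is invertible for all ${\bf X}$, and Eq.~(\ref{main}) holds
with $\mu_c$ in place of $\mu_d$.}

\medskip\noindent{\bf Proof:}
The statements about invertibility and about $\mu_d-\mu_c$ are derived from the Zero
Mode Theorem in Appendix~\ref{appA}.

In case (a), if $\mu<\mu_d$ we can lower $\mu$ to below the band without closing the
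gap. If $\mu>\mu_d$ we can raise it to above the band. The Sum Rule and
Eq.~(\ref{ends}) then give Eq.~(\ref{main}).

In case (b), deform ${\bf d}$ linearly to the nearby member of ${\cal D}(g,R)$.
Then deform that profile linearly to a member of ${\cal D}(g,R')$ with $R'$ large.
The hypotheses of (b) hold throughout, so $\Phi-\pi n$ does not change. For $R'$
large enough, part (a) applies to the final profile, and its threshold lies on the
same side of $\mu$ as $\mu_c$. \hfill$\square$

\medskip
This is our principal result. We may restore $h$ and add the standard Lorentz force
of a particle current ${\bf j}$, which we quote from Refs.~\cite{nv,son} and do not
rederive. For $\omega=\pm1$, Eq.~(\ref{gaitan}) is then replaced by
\begin{equation}
{\bf F}_{nd}=\frac{h\omega}{2}\left\{{\bf j}
-\big[\,n-2\,\theta(\mu-\mu_d)\big]\dot{\bf X}\right\}\times\hat{\bf z},
\label{force}
\end{equation}
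where $\theta$ is the unit step.

Part (b) shows that exact linearity is not essential. For example, the profile
$g\xi\tanh(r/\xi)\,\hat{\bf r}$ lies within $O(gR^3/\xi^2)$ of ${\cal D}(g,R)$. It
satisfies Eq.~(\ref{crit}) at any fixed $\mu\neq\mu_c$ once $\xi$ is large enough.

Part (b) also indicates how wide the core must be. For a single closed Fermi curve
of length $L_F$, the semiclassical estimate of BHL is $\gamma\simeq\pi g/L_F$. If we
use this value, Eq.~(\ref{crit}) with $\delta=0$ requires only that $R$ exceed the
radius $\sqrt{v/g}$ of the lowest core state by a factor of order $\sqrt{\ln(1/g)}$.
The bulk gap, of order $gR$, may then be much smaller than the bandwidth. None of
our proofs relies on that estimate.

\subsection{Locating the Threshold}
\label{sec4b}

Say that a subset of the Brillouin torus \emph{percolates} if it contains two closed
curves in independent homology classes. Define
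\[
\mu_-=\sup\{\mu:\ \{\varepsilon>\mu\}\ \text{percolates}\},\qquad
\mu_+=\inf\{\mu:\ \{\varepsilon<\mu\}\ \text{percolates}\}.
\]
Two percolating sets must meet, so $\mu_-\le\mu_+$. For a normal metal of density
$n_N$, the high-field Hall number is $n_N$ below $\mu_-$ and $n_N-2$ above $\mu_+$
\cite{lak}. Between these energies there are open orbits.

An axis of order three, four or six forces $\mu_-=\mu_+$. Otherwise, at a regular
value between them, an open orbit would have to cross its own rotated image.

\medskip\noindent{\bf Threshold Theorem:}
\emph{(a) If $\varepsilon-\varepsilon'$ is not constant, then for every $g$}
\begin{equation}
\min(\varepsilon-\varepsilon')<\mu_c[\varepsilon]-\mu_c[\varepsilon']
<\max(\varepsilon-\varepsilon').
\label{compare}
\end{equation}
\emph{Also, $\mu_c[-\varepsilon]=-\mu_c[\varepsilon]$.}

\emph{(b) As $g\to\infty$,}
\begin{equation}
\mu_c=\bar\varepsilon-\frac1{g^2}
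\sum_{\substack{{\bf r},{\bf r}'\ne0\\ {\bf r}\ne{\bf r}'}}
t_{\bf r}\,t_{{\bf r}-{\bf r}'}\,t_{{\bf r}'}\,
\frac{{\bf r}\cdot{\bf r}'}{r^2\,r'^2}+O(g^{-4}).
\label{strong}
\end{equation}

\emph{(c) As $g\to0$, every limit point of $\mu_c$ lies in $[\mu_-,\mu_+]$.}

\medskip\noindent{\bf Proof:}
Integrate Eq.~(\ref{vary}) along the segment from $\varepsilon'$ to $\varepsilon$.
This expresses the difference of thresholds as an average of
$\varepsilon-\varepsilon'$ with a strictly positive weight, which gives
Eq.~(\ref{compare}). If $\psi$ solves Eq.~(\ref{vekua}) with mass $M$, then $i\psi$
solves it with mass $-M$. This completes the proof of (a). Parts (b) and (c) are
proved in Appendix~\ref{appB}. \hfill$\square$

\medskip
The reversal remains sharp even when the Fermi surface is open. For instance, if
$\varepsilon$ depends only on $k_1$, then
$\psi=\exp[g^{-1}\int^{k_1}(\varepsilon-\bar\varepsilon)\,dk]$ is a periodic solution
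of Eq.~(\ref{vekua}). So $\mu_c=\bar\varepsilon$ for all $g$. Adding interchain
hopping $\varepsilon_\perp({\bf k})$ moves the threshold by less than
$\max|\varepsilon_\perp|$.

\subsection{The Sign Anomaly}
\label{sec4c}

Consider the square lattice with
\[
\varepsilon=-2t(\cos k_1+\cos k_2)-4t'\cos k_1\cos k_2,\qquad 0<|t'|<t/2 .
\]
On the zone boundary $\varepsilon\ge4t'$, and on the coordinate axes
$\varepsilon\le4t'$. Hence $\mu_-=\mu_+=4t'$, which is the van Hove energy.

For $t'=0$, a shift of ${\bf k}$ by $(\pi,\pi)$ reverses the sign of $\varepsilon$,
so $\mu_c=0$. Comparison with that band gives
\begin{equation}
|\mu_c(g)|<4|t'|\qquad\text{for every }g>0 .
\label{anomaly}
\end{equation}
The threshold therefore never reaches the van Hove energy. It tends to $4t'$ as
$g\to0$. At large $g$, the sum in Eq.~(\ref{strong}) has sixteen nonzero terms, each
equal to $-t^2t'/2$, and so $\mu_c=8t^2t'/g^2+O(g^{-4})$.

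Take $t'<0$, as is usual in models of the hole-doped cuprates. By
Eq.~(\ref{anomaly}) and the Force Theorem, the interval $4t'<\mu<\mu_d$ is nonempty
for every $g$, once $R$ is large enough. In this interval the normal metal at the
same chemical potential is hole-like, whereas $\Phi=\pi n$ is electron-like. For
$t'>0$ the roles are exchanged. This proves, for the present class of vortices and
at every coupling, an anomaly of the kind that BHL found numerically.

\section{Discussion}
\label{sec5}

We have determined the adiabatic Magnus force for a class of vortices in an arbitrary
one-band crystal. Of all the values allowed by Eq.~(\ref{luttinger}), only the
electron value and the hole value occur, and they are separated by a single conical
level crossing. The reason is the absence of nodes. It confines zero modes to
symmetric positions of the vortex, and it makes every crossing transverse in $\mu$,
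so that the crossings can be counted in the flat-band limit.

The result carries over to a straight line vortex, the geometry of Ref.~\cite{gai}.
Stack the layers with a dispersion $-2t_z\cos k_z$, where $t_z>0$. Each $k_z$ is a
two-dimensional problem with chemical potential $\mu+2t_z\cos k_z$. Averaging
Eq.~(\ref{main}) over $k_z$ gives, per layer,
\[
\Phi=\pi n-2\arccos\frac{\mu_d-\mu}{2t_z}\qquad(|\mu-\mu_d|<2t_z),
\]
where $n$ is now the three-dimensional filling. Outside this interval
Eq.~(\ref{main}) is unchanged. Interlayer hopping thus makes the reversal
continuous.

Gaitan suggested that thermal excitations might reverse the Magnus force and so
account for the Hall anomaly. The reversal established here is a different effect.
It is caused by the lattice and occurs in the ground state.

The theorems have definite limits. They concern one band with on-site pairing, at
$T=0$, without disorder or magnetic screening, and for motion slow compared with the
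minigap. The gap function is prescribed, and no Hartree potential is included in the
core. We have not shown that a self-consistent vortex satisfies Eq.~(\ref{crit}). In
particular, a weak-coupling core of radius comparable to $v/\Delta_\infty$ lies
outside our estimates. For such profiles we have only the Sum Rule and
Eq.~(\ref{ends}). Finally, for a general band with $\mu_-<\mu_+$ we have proved that
the threshold is unique, but have only bracketed its weak-coupling limit.

\appendix

\section{From the Linear Core to a Saturating Gap}
\label{appA}

We prove here the spectral statements of the Force Theorem.

\medskip\noindent{\bf Part (a).}
By fact (ii) and periodicity, we may restrict $\mu$ to the band and ${\bf X}$ to a
closed cell centered at the origin. Let $\Lambda_0$ be the finite set of sites within
$2\sqrt{v/g}$ of this cell. Take $R$ so large that the linear region covers
$\Lambda_0$ for every such ${\bf X}$.

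By Eq.~(\ref{square}), the block of $H$ on the remaining sites has square at least
$3gv$. Its inverse $G_d$ therefore decays exponentially, uniformly in ${\bf d}$, $\mu$
and ${\bf X}$. The same holds for the corresponding inverse $G_{\rm lin}$. Now $H$ is
invertible exactly when the finite matrix
\[
S_d=H|_{\Lambda_0}-A\,G_d\,A^\dagger
\]
is invertible. Here $A$ is the hopping between $\Lambda_0$ and its complement.

The difference $H_{\rm lin}-H$ is on-site, vanishes for $|{\bf r}-{\bf X}|\le R$, and
grows at most linearly. The identity
$G_d-G_{\rm lin}=G_d(H_{\rm lin}-H)G_{\rm lin}$ thus gives
$S_d-S_{\rm lin}=O(e^{-cR})$. The same estimate holds for the first derivatives in
$\mu$ and ${\bf X}$. Indeed $\partial G=-G(\partial H)G$, where $\partial H$ is
on-site, bounded, and the same for the two profiles inside the radius $R$.

Outside any fixed neighborhood of $(\mu_c,0)$, the Zero Mode Theorem bounds
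$\det S_{\rm lin}$ away from zero. So $S_d$ is invertible there for large $R$.

Inside a small neighborhood, take a further Schur complement onto the two-dimensional
kernel of $S_{\rm lin}(\mu_c,0)$. The symmetry ${\cal T}$ preserves this kernel and
anticommutes with the reduced matrix, which is therefore traceless. It is specified
by a vector ${\bf b}_d(\mu,{\bf X})\in\mathbb R^3$, and it is singular only where
${\bf b}_d=0$.

Identify the kernel with $N$ by extending its vectors to zero modes. The derivatives
of the reduced matrix for the linear core at $(\mu_c,0)$ are then the matrices of
$-\sigma_3$, $-g\sigma_1$ and $-g\sigma_2$ on $N$. These are independent, so
${\bf b}_{\rm lin}$ has an invertible Jacobian at its zero. Since
${\bf b}_d-{\bf b}_{\rm lin}=O(e^{-cR})$ together with its first derivatives, the
inverse function theorem gives exactly one zero of ${\bf b}_d$ in a fixed small
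neighborhood. It lies within $O(e^{-cR})$ of $(\mu_c,0)$.

If ${\bf d}$ is odd, spatial inversion combined with $\sigma_3$ maps $H({\bf X})$ to
$H(-{\bf X})$. The unique zero must then be at ${\bf X}=0$.

\medskip\noindent{\bf Part (b).}
Write $H=H_1+V$, where $H_1$ has a profile ${\bf d}^{(1)}\in{\cal D}(g,R)$ and $V$ is
on-site with $\|V\|\le\delta$. Suppose that $Hu=0$ with $\|u\|=1$. Put
$\rho=|{\bf r}-{\bf X}|$ and
\[
\lambda=\kappa\min\{\max(\rho-R/2,\,0),\,R/2\},\qquad y=e^{\lambda}u .
\]
Since $\kappa\ell\le1$,
\[
\|e^\lambda H_1e^{-\lambda}-H_1\|\le
\sum_{\bf r}|t_{\bf r}|\,(e^{\kappa r}-1)\le2\kappa v .
\]
Hence $\|H_1y\|\le(2\kappa v+\delta)\|y\|\le(gR/4)\|y\|$. Using Eq.~(\ref{square}) and
$gv\le g^2R^2/16$, we obtain
\[
\big\langle y,\ \big(|{\bf d}^{(1)}|^2-g^2R^2/8\big)\,y\big\rangle\le0 .
\]
The bracket is at least $g^2R^2/8$ for $\rho\ge R/2$. For $\rho<R/2$ it is at least
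$-g^2R^2/8$, and there $y=u$. Therefore
\[
\|y\|_{\rho\ge R/2}\le\|u\|_{\rho<R/2}\le1 .
\]
It follows that $\|u\|_{\rho\ge R-\ell}\le e^{1-\kappa R/2}$. It also follows that
$\|\chi u\|^2\ge1/2$, where $\chi$ now projects onto $\rho\le R$.

On the support of $\chi$ the profile ${\bf d}^{(1)}$ is linear. Thus
$(H_{\rm lin}+V)\chi u=H\chi u=[H,\chi]u$. The commutator has norm at most $w$ and
involves only sites with $\rho\ge R-\ell$. Hence
\[
\gamma(\mu)\le\frac{\|H_{\rm lin}\chi u\|}{\|\chi u\|}
\le\delta+\sqrt2\,w\,e^{1-\kappa R/2}\le\delta+4w\,e^{-\kappa R/2},
\]
which contradicts Eq.~(\ref{crit}). So $H$ has no zero mode. Since
$\Delta_\infty\ge gR-\delta>0$, it is invertible.

\section{The Threshold at Strong and Weak Coupling}
\label{appB}

\noindent{\bf Strong coupling.}
Put ${\bf X}=0$ and eliminate every site except the origin. For large $g$ and $\mu$ in
the band, this can be done by a convergent Neumann series in
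$(g\,{\bf r}\cdot\boldsymbol\sigma)^{-1}$. Terms of odd order cancel under
${\bf r}\to-{\bf r}$. The $2\times2$ Schur complement is
\[
(\bar\varepsilon-\mu)\sigma_3-\frac1{g^2}\sum_{{\bf r},{\bf r}'\ne0}
t_{\bf r}\,m_{{\bf r}{\bf r}'}\,t_{{\bf r}'}\,
\frac{({\bf r}\cdot\boldsymbol\sigma)({\bf r}'\cdot\boldsymbol\sigma)}{r^2\,r'^2}
\,\sigma_3+O(g^{-4}).
\]
Because $m_{{\bf r}{\bf r}'}$ is symmetric, the product of Pauli matrices may be
replaced by ${\bf r}\cdot{\bf r}'$. The whole matrix vanishes at $\mu=\mu_c$, since
there are two zero modes. Thus $\bar\varepsilon-\mu_c=O(g^{-2})$. The terms with
${\bf r}={\bf r}'$ carry this factor and are $O(g^{-4})$. The remaining terms give
Eq.~(\ref{strong}).

\medskip\noindent{\bf Weak coupling.}
Suppose that $\mu_c\le\mu_--2\delta$, for some fixed $\delta>0$, along a sequence
$g\to0$. The open set $\{\varepsilon>\mu_--\delta\}$ percolates. It therefore contains
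two smooth closed curves in independent classes, and these intersect.

Follow their lifts to the plane around a large parallelogram. This gives a closed
curve ${\cal L}$, independent of $g$, that winds around a neighborhood of a whole
Brillouin zone. For some fixed $r_0>0$, we have $m>\delta$ within distance $r_0$ of
${\cal L}$.

Let $\psi$ be a periodic solution of Eq.~(\ref{vekua}) at $\mu=\mu_c$, normalized by
$\max|\psi|=1$. Applying $\partial$ to that equation gives
\begin{equation}
\nabla^2\psi=4M^2\psi+4(\partial M)\bar\psi .
\label{second}
\end{equation}
For small $g$, within $r_0$ of ${\cal L}$ we therefore have
\[
\nabla^2|\psi|^2\ge8\,(M^2-|\partial M|)\,|\psi|^2\ge(\delta/g)^2|\psi|^2 .
\]
Compare $|\psi|^2$ with the modified Bessel function $I_0$ on disks of radius $r_0$.
The maximum principle gives $|\psi|^2\le1/I_0(\delta r_0/g)$ on ${\cal L}$, which is
exponentially small in $1/g$.

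On the plane, write the closed form (\ref{eta}) as $\eta=df$. Then
$|\nabla f|=|\psi|^2$, so the oscillation of $f$ on ${\cal L}$ is exponentially small.
By the Nodal Lemma, $f$ has no critical points. Its extrema over the region enclosed
by ${\cal L}$ are therefore attained on ${\cal L}$, and its oscillation over that
region is exponentially small as well.

On the other hand, the region contains a zone together with a fixed neighborhood of
it, and in that zone there is a point where $|\nabla f|=1$. The right side of
Eq.~(\ref{second}) is $O(g^{-2})$. The interior gradient estimate on disks of radius
$g$ then gives $|\nabla\psi|=O(1/g)$, so the second derivatives of $f$ are $O(1/g)$.
Hence $f$ varies by at least ${\rm const}\times g$ near that point. This is a
contradiction for small $g$.

Thus $\liminf_{g\to0}\mu_c\ge\mu_-$. Replacing $\varepsilon$ by $-\varepsilon$ gives
$\limsup_{g\to0}\mu_c\le\mu_+$.

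\end{document}
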